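\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Ground states of quantum layers]{A Short Proof of the Existence of
Ground States for Layers Over Parabolic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

Duclos, Exner, and Krej\v{c}i\v{r}{\'\i}k~\cite{DEK} showed that a layer of
constant width around a curved surface in $\R^3$ can trap a quantum particle.
Lin and Lu~\cite{LL} extended this to parabolic hypersurfaces of any dimension.
In this note we derive their main theorem from one elementary lemma, applied
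twice.

Throughout, $\Sigma$ is a smooth, connected, oriented, complete,
noncompact\footnote{For compact $\Sigma$, a ground state exists by Rellich's
theorem alone.} hypersurface immersed in $\R^{n+1}$, with unit normal $N$ and
second fundamental form $A=-dN$. We fix $a>0$ and assume that the operator norm
of $A$ satisfies
\begin{equation}\label{depth}
a\|A\|<C_0<1
\end{equation}
for a constant $C_0$. The quantum layer is $\Omega=\Sigma\times(-a,a)$, with the
metric pulled back from $\R^{n+1}$ by $p(x,u)=x+uN$.

\begin{definition}
Let $H_0^1(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in $H^1(\Omega)$, and
put
\[
\sigma_0=\inf\Big\{\int_\Omega|\nabla f|^2\ \Big|\ f\in C_0^\infty(\Omega),\
\int_\Omega f^2=1\Big\}.
\]
A ground state is a nonzero $f\in H_0^1(\Omega)$ with $\Delta f+\sigma_0f=0$.
\end{definition}

The model result is the following. It was proved in~\cite{DEK} for surfaces
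with a pole, and in~\cite{CEK} in general.

\begin{thm}[Carron, Duclos, Exner, and Krej\v{c}i\v{r}{\'\i}k]
Let $n=2$ and let the layer be embedded. Suppose that $\Sigma$ is not a plane,
that $A\to0$ at infinity, and that the Gauss curvature is integrable with
nonpositive integral. Then $\Omega$ has a ground state.
\end{thm}

To state the theorem of Lin and Lu, we set
\[
\kappa=\frac{\pi}{2a},\qquad \chi(u)=\cos\kappa u,\qquad
\mu_k=\int_{-a}^a u^k\big((\chi')^2-\kappa^2\chi^2\big)\,du,
\]
and
\[
W=\sum_{k=1}^{[n/2]}\mu_{2k}\Tr(\mathcal R^k),
\]
where $\Tr(\mathcal R^k)$ is the curvature invariant of $\Sigma$ recalled
in~\eqref{trace}. When $n=2$, $W$ is $a$ times the Gauss curvature. One calls
$\Sigma$ parabolic if it has no positive Green's function.

\begin{theorem}[{\bf Main theorem}, Lin and Lu~\cite{LL}]\label{main}
Let $n\geq2$. Suppose that $\Sigma$ is parabolic and not totally geodesic, that
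\eqref{depth} holds, and that $A\to0$ at infinity. If
\begin{equation}\label{hyp}
W\in L^1(\Sigma)\qquad\text{and}\qquad\int_\Sigma W\,d\Sigma\leq0,
\end{equation}
then $\Omega$ has a ground state.
\end{theorem}

The proof in~\cite{LL} and the proofs for surfaces in~\cite{DEK,CEK,LR} have
a common plan. One bounds the essential spectrum from below, and then builds a
test function with smaller energy. If $\int W<0$, a cut-off of $\chi$ will do.
If $\int W=0$, one adds a correction $\eps j(x)\chi_1(u)$, an idea going back to
Goldstone and Jaffe~\cite{GJ}. One must then compute the cross term, choose $j$
and $\chi_1$ so that it does not vanish, and choose $\eps$ and the cut-off in
the right order.

We argue differently. By Lemma~\ref{null}, if
$\int|\nabla f_i|^2-\sigma_0\int f_i^2\to0$, then any local weak limit of the
$f_i$ solves $\Delta f+\sigma_0f=0$, whether or not it is square integrable.
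Suppose that there is no ground state. Then a normalized minimizing sequence
must escape to infinity, so $\sigma_0\geq\kappa^2$. This makes the lemma
applicable to the plain cut-offs of $\chi$. Hence $\cos\kappa u$ itself solves
the equation, and that happens only over a hyperplane.

Thus there is no correction term and no separate case $\int W=0$. The proof uses
no spectral theory, and neither the values nor the signs of the $\mu_{2k}$. The
only compactness theorems needed are weak compactness in a Hilbert space and
Rellich's theorem.

\begin{rem}
The individual ingredients are known. The cut-offs of $\chi$ and the use of the
Poincar\'e inequality on normal segments come from~\cite{DEK,CEK,LL}, and for
$n=2$ the formula for $\Delta\chi$ is in~\cite{CEK}. The weak limit argument of
\S\ref{lower} is the usual direct method. Lemma~\ref{null} is a basic fact about
null sequences, see Pinchover and Tintarev~\cite{PT}; the Cauchy--Schwarz
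inequality in its proof optimizes over all corrections at once. Deducing
flatness from parabolicity and the nonnegativity of a quadratic form is familiar
from stable minimal surfaces~\cite{FS}. Our contribution is the observation that
this one lemma replaces both the analysis of the essential spectrum and the
construction of the corrected test function.
\end{rem}

In \S\ref{geometry} we record the metric of the layer. The lemma and its first
application are in \S\ref{lower}. In \S\ref{parabolic} we obtain the standard
cut-offs from the definition of parabolicity. The second application, in
\S\ref{upper}, completes the proof of Theorem~\ref{main}.

We leave untouched a question raised in~\cite{DEK,LL}, on which partial results
can be found in~\cite{CEK,LR}:

\smallskip
{\it For $n=2$, can the sign condition in~\eqref{hyp} be dropped?}

\section{The metric of the layer}\label{geometry}

Let $\lambda_1,\dots,\lambda_n$ be the principal curvatures, and let $c_k$ be
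their $k$-th elementary symmetric polynomial. Since $dp(\partial_u)=N$ and
$dp(X)=(I-uA)X$ for $X$ tangent to $\Sigma$, we have
\begin{equation}\label{metric}
|\nabla f|^2=|(I-uA)^{-1}\nabla_\Sigma f|^2+f_u^2,\qquad
d\Omega=J\,du\,d\Sigma,
\end{equation}
where $J=\prod_j(1-u\lambda_j)=\sum_k(-u)^kc_k$. In particular,
\begin{equation}\label{J}
(1-a\|A\|)^n\leq J\leq(1+a\|A\|)^n.
\end{equation}

In an orthonormal frame, with $\delta$ the generalized Kronecker symbol,
\begin{equation}\label{trace}
\Tr(\mathcal R^k)=\frac1{2^k(2k)!}\sum
\delta^{i_1\cdots i_{2k}}_{j_1\cdots j_{2k}}
R_{i_1i_2j_1j_2}\cdots R_{i_{2k-1}i_{2k}j_{2k-1}j_{2k}}.
\end{equation}
In a principal frame the Gauss equation is
$R_{ijlm}=\lambda_i\lambda_j(\delta_{il}\delta_{jm}-\delta_{im}\delta_{jl})$.
So each ordered tuple of distinct indices $i_1,\dots,i_{2k}$ contributes
$2^k\lambda_{i_1}\cdots\lambda_{i_{2k}}$ to the sum, and
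$\Tr(\mathcal R^k)=c_{2k}$, which is the normalization of~\cite{LL}. The function
$(\chi')^2-\kappa^2\chi^2=-\kappa^2\cos2\kappa u$ is even and has mean zero on
$(-a,a)$. Hence $\mu_0$ and the odd $\mu_k$ vanish, and
\begin{equation}\label{W}
W=\int_{-a}^a\big((\chi')^2-\kappa^2\chi^2\big)J\,du.
\end{equation}

\section{Lower bound of $\sigma_0$ when there is no ground state}\label{lower}

By the definition of $\sigma_0$, the form
\[
q(f,g)=\int_\Omega\big(\langle\nabla f,\nabla g\rangle-\sigma_0fg\big)\,d\Omega
\]
is nonnegative on $H_0^1(\Omega)$.

\begin{lemma}\label{null}
Let $f_i\in H_0^1(\Omega)$ satisfy $\limsup q(f_i,f_i)\leq0$. If $f_i\to f$ weakly
in $H^1_{\rm loc}(\Omega)$, then $\Delta f+\sigma_0f=0$.
\end{lemma}

{\bf Proof.} For $\eta\in C_0^\infty(\Omega)$, the Cauchy--Schwarz inequality for
$q$ gives
\[
q(f,\eta)^2=\lim q(f_i,\eta)^2\leq q(\eta,\eta)\,\limsup q(f_i,f_i)\leq0.
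\]
So $f$ is a weak solution, and hence a smooth one. \qed

\begin{theorem}\label{thmlower}
If $A\to0$ at infinity and $\Omega$ has no ground state, then
$\sigma_0\geq\kappa^2$.
\end{theorem}

{\bf Proof.} Take $f_i\in C_0^\infty(\Omega)$ with $\int f_i^2=1$ and
$\int|\nabla f_i|^2\to\sigma_0$. After passing to a subsequence, $f_i$ converges
weakly in $H_0^1(\Omega)$. The limit is zero, since otherwise it would be a
ground state by Lemma~\ref{null}. By Rellich's theorem,
$\int_{E\times(-a,a)}f_i^2\to0$ for every compact $E\subset\Sigma$.

The function $\theta=(1-a\|A\|)^n/(1+a\|A\|)^n$ on $\Sigma$ is bounded and tends
to $1$ at infinity, so $\int_\Omega\theta f_i^2\to1$. By~\eqref{metric},
\eqref{J}, and the Poincar\'e inequality
$\int_{-a}^a(h')^2\geq\kappa^2\int_{-a}^ah^2$ for $h(\pm a)=0$, we get
\begin{equation}\label{escape}
\int_\Omega|\nabla f_i|^2\geq\int_\Omega(\partial_uf_i)^2
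\geq\kappa^2\int_\Omega\theta f_i^2\longrightarrow\kappa^2.
\end{equation}
The left side tends to $\sigma_0$. \qed

\section{Cut-off functions on parabolic manifolds}\label{parabolic}

The next lemma is classical (cf.~\cite{Gr}), and we include its proof. Let
$B(i)\subset\Sigma$ be the ball of radius $i$ about a fixed point $x_0$.

\begin{lemma}\label{cutoff}
If $\Sigma$ is parabolic, there are compactly supported Lipschitz functions
$0\leq\psi_i\leq1$ with $\psi_i=1$ on $B(i)$ and
$\int_\Sigma|\nabla_\Sigma\psi_i|^2=1/i$.
\end{lemma}

{\bf Proof.} Exhaust $\Sigma$ by smooth relatively compact domains, and take their
Dirichlet Green's functions with pole $x_0$, extended by zero. They increase, and
a finite limit would be a positive Green's function. So, by Harnack's principle,
they tend to infinity uniformly on compact sets. Choose one of them, $G$, with
$G\geq i$ on $B(i)$, and put $\psi_i=\min(G/i,1)$. Then
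\[
\int_\Sigma|\nabla_\Sigma\psi_i|^2
=\frac1i\int_\Sigma\langle\nabla_\Sigma G,\nabla_\Sigma\psi_i\rangle
=\frac{\psi_i(x_0)}{i}=\frac1i .
\]
\qed

\section{The strict upper bound of $\sigma_0$}\label{upper}

\begin{theorem}\label{thmupper}
Let $\Sigma$ be parabolic and satisfy~\eqref{hyp}. If $\sigma_0\geq\kappa^2$, then
$\Sigma$ is totally geodesic.
\end{theorem}

{\bf Proof.} The functions $f_i=\psi_i\chi$ belong to $H_0^1(\Omega)$, and on any
compact set they equal $\chi$ for large $i$. Since $\sigma_0\geq\kappa^2$,
equations~\eqref{metric} and~\eqref{W} give
\[
q(f_i,f_i)\leq\int_\Omega\big(|\nabla f_i|^2-\kappa^2f_i^2\big)\,d\Omega
\leq C\int_\Sigma|\nabla_\Sigma\psi_i|^2\,d\Sigma+\int_\Sigma\psi_i^2W\,d\Sigma,
\]
where $C=2^{n+1}a(1-C_0)^{-2}$ by~\eqref{depth} and~\eqref{J}. The right side
tends to $\int_\Sigma W\leq0$, by Lemma~\ref{cutoff} and dominated convergence.
Lemma~\ref{null} therefore applies with $f=\chi$. As
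$\Delta\chi=J^{-1}\partial_u(J\chi')$, it says that
\begin{equation}\label{rigid}
(\sigma_0-\kappa^2)\cos\kappa u=\kappa\,\frac{J_u}{J}\,\sin\kappa u
\qquad\text{on }\Omega.
\end{equation}
Setting $u=0$ gives $\sigma_0=\kappa^2$, and then $J_u=0$ for $0<|u|<a$. So at
each point of $\Sigma$ the polynomial $\prod_j(1-u\lambda_j)$ is constant, that
is, every $\lambda_j$ is zero. \qed

\medskip

{\bf Proof of Theorem~\ref{main}.} Since $\Sigma$ is not totally geodesic,
Theorem~\ref{thmupper} gives $\sigma_0<\kappa^2$. By Theorem~\ref{thmlower},
$\Omega$ has a ground state. \qed

\begin{rem}
We also recover the inequalities $\sigma_0<\kappa^2\leq\sigma_{\rm ess}$
of~\cite{LL}, where $\sigma_{\rm ess}$ is the bottom of the essential spectrum of
the Dirichlet Laplacian. Indeed, by Weyl's criterion, for each $\lambda$ in the
essential spectrum there are $f_i$ tending weakly to zero in $H_0^1(\Omega)$,
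with $\int f_i^2=1$ and $\int|\nabla f_i|^2\to\lambda$. Then~\eqref{escape} gives
$\lambda\geq\kappa^2$. So $\sigma_0$ is an isolated eigenvalue of finite
multiplicity.
\end{rem}

\end{document}
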